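\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathfrak A}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Amenability of the Fourier algebra in the multiplier norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

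\begin{abstract}
Let $G$ be a locally compact group, and let $A_M(G)$ and $A_\cb(G)$ be the
completions of its Fourier algebra $A(G)$ in the multiplier norm and in the
completely bounded multiplier norm. We prove that each of these Banach algebras
is amenable precisely when $G$ has an abelian subgroup of finite index. For all
other groups, no amenable Banach algebra of multipliers of $A(G)$ separates the
points of $G$.
\end{abstract}

\section*{Introduction}

It is known exactly when the Fourier algebra $A(G)$ of a locally compact group
$G$ (\cite{Eym}) is amenable in the sense of B.\ E.\ Johnson (\cite{Joh1}). Call
$G$ \emph{almost abelian} if it has an abelian subgroup of finite index. For such
groups, $A(G)$ is amenable (\cite[Theorem 4.1]{LLW}). Johnson found compact
groups for which it is not (\cite{Joh3}), and B.\ E.\ Forrest and V.\ Runde
proved that only almost abelian groups have amenable Fourier algebras
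(\cite[Theorem 2.3]{FR1}). Runde gave a short route to this theorem in
\cite{Run1}. If one variable of an approximate diagonal is inverted, the
resulting net is still bounded, and it converges pointwise to the indicator
function of the \emph{anti-diagonal} $\{(x,x^{-1}) : x\in G\}$. That function
therefore belongs to the Fourier--Stieltjes algebra of the discrete group
$G\times G$, where Host's idempotent theorem applies.

Non-amenable groups pose no difficulty here, because their Fourier algebras have
no bounded approximate identity (\cite{Lep}). This changes when $A(G)$ is given a
smaller norm. Let $A_M(G)$ and $A_\cb(G)$ be the closures of $A(G)$ in the
algebras of its multipliers and of its completely bounded multipliers,
respectively. Both equal $A(G)$ if $G$ is amenable, but otherwise they may behave
much better than $A(G)$. For the free group $\F_2$, both have bounded approximate
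identities (\cite{dCH}), and Forrest, Runde, and N.\ Spronk showed that
$A_\cb(\F_2)$ is even operator amenable (\cite{FRS}).

One is thus led to ask for which $G$ the algebras $A_\cb(G)$ and $A_M(G)$ are
amenable. Forrest and Runde treated the case of small amenability constants:
$A_\cb(G)$ has an approximate diagonal bounded by one, or by a slightly larger
constant, only if $G$ is abelian (\cite{FR2}). Restriction of multipliers
(\cite{dCH}) shows that neither algebra is amenable if $G$ has a closed amenable
subgroup that is not almost abelian, but this says nothing about, for instance,
free groups. The preprint \cite{Run2}, on which we do not rely, announces that
$A_\cb(G)$ is not amenable if $G$ contains $\F_2$ as a closed subgroup. We know
of no earlier result that covers all groups for $A_\cb(G)$, or that decides even
the case of $A_M(\F_2)$.

In this note, we solve both problems. For every locally compact group $G$, we
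prove:
\begin{itemize}
\item $A_\cb(G)$ is amenable if and only if $G$ is almost abelian;
\item $A_M(G)$ is amenable if and only if $G$ is almost abelian. In fact, $G$ is
almost abelian as soon as some amenable Banach algebra of multipliers of $A(G)$
separates its points.
\end{itemize}

For $A_\cb(G)$, we use the anti-diagonal as in \cite{Run1}. Host's theorem fails
for completely bounded multipliers, and we replace it by finding cubes of every
dimension in the Cayley graph of the anti-diagonal. For $A_M(G)$, we again pass
to the pointwise limit of an approximate diagonal, but the obstruction is
different. It is suggested by the other theme of \cite{Run1}, the link between
amenability and bounded degrees of representations. The $k!$ products of $k$
generic matrices of a fixed size, taken in all possible orders, span a space
whose dimension grows only exponentially in $k$ (\cite{Reg}). We show that
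multipliers on a non-amenable group obey a similar constraint: on suitable
products, they all lie close to one subspace of small relative dimension. The
diagonal, however, distinguishes all of these products.

\section{Multiplier preliminaries}

We write $\otimes^\gamma$ for the projective tensor product of Banach spaces. By
\cite{Joh2}, a Banach algebra $\A$ is amenable if and only if it has an
\emph{approximate diagonal}. This is a bounded net $(d_\alpha)_\alpha$ in
$\A\otimes^\gamma\A$ with
\[
 a\cdot d_\alpha-d_\alpha\cdot a\to0 \quad\text{and}\quad
 a\,\Delta(d_\alpha)\to a \qquad (a\in\A),
\]
where $\Delta$ is the multiplication map. The infimum of the bounds of such nets
is the \emph{amenability constant} $\AM_\A$, which is infinite if $\A$ is not
amenable. Amenability passes to unitizations and to closures of ranges of bounded
homomorphisms (\cite[Section 2.3]{LoA}).

If $\A$ is a Banach algebra of functions on a set $X$, we regard the elements of
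$\A\otimes^\gamma\A$ as functions on $X\times X$. The following observation comes
from the proof of \cite[Lemma 3.1]{Run1}.

\begin{lemma}\label{pointwise}
Let $\A$ be a Banach algebra of functions on a set $X$ that separates the points
of $X$ and has no common zero. Then every approximate diagonal for $\A$ converges
pointwise to the indicator function of $\{(x,x):x\in X\}$.
\end{lemma}

\begin{proof}
Point evaluations are characters and hence continuous. Therefore
$(a(x)-a(y))d_\alpha(x,y)\to0$ and $a(x)d_\alpha(x,x)\to a(x)$ for all $a\in\A$
and $x,y\in X$.
\end{proof}

Let $G$ be a locally compact group, with left regular representation $\lambda$,
group von Neumann algebra $\VN(G)=A(G)^*$, and Fourier--Stieltjes algebra $B(G)$.
The group $G$ with the discrete topology is denoted by $G_d$. A function $u$ on
$G$ is a \emph{multiplier} of $A(G)$ if $uA(G)\subset A(G)$. The adjoint of
multiplication by $u$ is then a bounded operator on $\VN(G)$ that sends
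$\lambda(x)$ to $u(x)\lambda(x)$. We denote its norm by $\|u\|_M$ and its
completely bounded norm by $\|u\|_\cb$. The multipliers form a Banach algebra
$MA(G)$, and those with $\|u\|_\cb<\infty$ form a Banach algebra $M_\cb A(G)$.

\begin{definition}
The algebras $A_M(G)$ and $A_\cb(G)$ are the closures of $A(G)$ in $MA(G)$ and in
$M_\cb A(G)$, respectively.
\end{definition}

For a square matrix $S$, let $\|S\|_{\mathrm{Schur}}$ be the norm of entrywise
multiplication by $S$ with respect to the operator norm. As in \cite{Run1}, let
$\chi_\Gamma$ be the indicator function of $\{(x,x^{-1}):x\in G\}$. We shall use
the following known facts.
\begin{enumerate}
\item[(A)] We have $\|u\|_\infty\le\|u\|_M\le\|u\|_\cb$. If $G$ is amenable, then
$MA(G)=M_\cb A(G)=B(G)$ with equal norms (see \cite{dCH}).
\item[(B)] The algebra $A(G)$ is isometrically contained in $B(G_d)$, and the
closed balls of $B(G_d)$ are closed under pointwise limits (\cite{Eym}).
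\item[(C)] If $u\in M_\cb A(G)$ and $x_1,\dots,x_n\in G$, then
$\|[u(x_i^{-1}x_j)]_{i,j}\|_{\mathrm{Schur}}\le\|u\|_\cb$. If $G$ is discrete and
$u$ is a function for which all these Schur norms are at most $C$, then
$u\in M_\cb A(G)$ and $\|u\|_\cb\le C$ (\cite{BF}).
\item[(D)] A discrete group $G$ is almost abelian if and only if
$\chi_\Gamma\in B(G\times G)$ (\cite[Proposition 3.2]{Run1}).
\end{enumerate}

The next two lemmas rest on standard arguments. The first one lets us discard the
topology.

\begin{lemma}\label{discrete}
Let $G$ be a locally compact group. Then $MA(G)$ is contractively contained in
$MA(G_d)$.
\end{lemma}

\begin{proof}
Let $u\in MA(G)$, let $\xi,\eta\in\ell^2(G)$ have finite support, and let
$v(x):=\sum_s\xi(s)\overline{\eta(xs)}$ be the corresponding element of $A(G_d)$.
For a compact neighborhood $U$ of $e$ with left Haar measure $|U|$, put
$\xi_U:=|U|^{-1/2}\sum_s\xi(s)\chi_{sU}$, and define $\eta_U$ likewise. For small
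$U$, we have $\|\xi_U\|=\|\xi\|$ and $\|\eta_U\|=\|\eta\|$. As $U$ shrinks to
$e$,
\[
 v_U(x):=\langle\lambda(x)\xi_U,\eta_U\rangle
 =\sum_{s,t}\xi(s)\overline{\eta(t)}\,\frac{|xsU\cap tU|}{|U|}\to v(x)
 \qquad(x\in G).
\]
Applying (B) to the net $(uv_U)_U$ gives
$\|uv\|_{B(G_d)}\le\|u\|_M\|\xi\|\|\eta\|$. Since $uv$ has finite support, it
lies in $A(G_d)$. By continuity, this membership and the estimate extend to all
$\xi,\eta\in\ell^2(G)$. Finally, every $v\in A(G_d)$ arises from a pair with
$\|\xi\|\|\eta\|=\|v\|$.
\end{proof}

Non-amenability will enter our proofs only through the following lemma.

\begin{lemma}\label{avoid}
Every non-amenable discrete group $G$ has a quotient $Q$ with the following
property. If $F\subset Q$ is finite and
$(b_1,c_1),\dots,(b_n,c_n)\in(Q\times Q)\setminus\{(e,e)\}$, then there is
$a\in Q\setminus F$ with $ab_ja^{-1}\ne c_j$ for $j=1,\dots,n$.
\end{lemma}

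\begin{proof}
Let $Q$ be the quotient of $G$ by its largest amenable normal subgroup. Then $Q$
is infinite and has no non-trivial amenable normal subgroup. The elements of $Q$
with finite conjugacy class form a normal subgroup. This subgroup is amenable,
because each of its finitely generated subgroups has a center of finite index.
Hence it is trivial, so that the centralizer of every $b\ne e$ has infinite
index.

The set of solutions of $ab_ja^{-1}=c_j$ is therefore empty or a coset of a
subgroup of infinite index. Singletons are such cosets as well. By B.\ H.\
Neumann's lemma (\cite{Neu}), no group is a finite union of cosets of subgroups
of infinite index.
\end{proof}

\section{The anti-diagonal as a completely bounded multiplier}

The lower bound of \cite[Lemma 3.1]{Run1} carries over to $A_\cb(G)$ with the
same proof (compare \cite{FR2}).

\begin{lemma}\label{lower}
Let $G$ be a locally compact group for which $A_\cb(G)$ is amenable. Then
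$\chi_\Gamma\in M_\cb A(G_d\times G_d)$ and
$\|\chi_\Gamma\|_\cb\le\AM_{A_\cb(G)}$.
\end{lemma}

\begin{proof}
The Schur norm is invariant under transposition and submultiplicative for
entrywise products. By (C), if $u,v\in A_\cb(G)$, the function
$(x,y)\mapsto u(x)v(y^{-1})$ thus has norm at most $\|u\|_\cb\|v\|_\cb$ in
$M_\cb A(G_d\times G_d)$. Hence, if $(d_\alpha)_\alpha$ is an approximate
diagonal bounded by $C$, the functions $(x,y)\mapsto d_\alpha(x,y^{-1})$ have
norm at most $C$ in that algebra. They converge pointwise to $\chi_\Gamma$ by
Lemma \ref{pointwise}, and (C) yields $\|\chi_\Gamma\|_\cb\le C$.
\end{proof}

We call $\eps,\eta\in\{0,1\}^d$ \emph{close} if they differ in at most one
coordinate. The recursion in the next proof is modeled on the reflected Gray code
and on the Zimin words $Z_{d+1}=Z_da_{d+1}Z_d$.

\begin{lemma}\label{cube}
Let $G$ be a non-amenable discrete group, and let $d\ge0$. Then there are
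$s_\eps,t_\eps\in G$, for $\eps\in\{0,1\}^d$, such that
$s_\eps t_\eta=s_\eta t_\eps$ if and only if $\eps$ and $\eta$ are close.
\end{lemma}

\begin{proof}
Let $\pi\colon G\to Q$ be the quotient map from Lemma \ref{avoid}. By induction
on $d$, we find elements such that:
\begin{enumerate}
\item[(a)] $s_\eps t_\eta=s_\eta t_\eps$ if $\eps$ and $\eta$ are close;
\item[(b)] $\pi(s_\eps t_\eta)\ne\pi(s_\eta t_\eps)$ if they are not;
\item[(c)] the maps $\eps\mapsto\pi(s_\eps)$ and $\eps\mapsto\pi(t_\eps)$ are
injective.
\end{enumerate}
For $d=0$, let both elements be $e$. Given the elements for $d$, use Lemma
\ref{avoid} to choose $a\in G$ with $\pi(a)\ne\pi(s_\eps t_\eta)$ for all
$\eps,\eta$ and with
\begin{equation}\label{choice}
 \pi(a\,t_\eta^{-1}t_\eps\,a^{-1})\ne\pi(s_\eps s_\eta^{-1})
 \qquad(\eps\ne\eta).
\end{equation}
This is possible by (c). Define
\[
 s_{\eps0}:=s_\eps,\qquad t_{\eps0}:=t_\eps,\qquad
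 s_{\eps1}:=at_\eps^{-1},\qquad t_{\eps1}:=s_\eps^{-1}a.
\]
Property (c) persists by the first condition on $a$. For two indices ending in
$0$, (a) and (b) are inherited. The same is true for two indices ending in $1$,
because $s_{\eps1}t_{\eta1}=a(s_\eta t_\eps)^{-1}a$. In the remaining case, we
have
\[
 s_{\eps0}t_{\eta1}=s_\eps s_\eta^{-1}a\qquad\text{and}\qquad
 s_{\eta1}t_{\eps0}=at_\eta^{-1}t_\eps.
\]
Both elements equal $a$ if $\eps=\eta$. Otherwise their images under $\pi$ differ
by \eqref{choice}.
\end{proof}

We can now extend (D) to completely bounded multipliers. That cubes have large
Schur norm is well known (see, for example, \cite{HHH}), but we include the short
computation.

\begin{theorem}\label{anti}
For a discrete group $G$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ is almost abelian;
\item[\rm(ii)] $\chi_\Gamma\in M_\cb A(G\times G)$.
\end{enumerate}
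\end{theorem}

\begin{proof}
For amenable $G$, this follows from (A) and (D). Suppose that $G$ is not
amenable. Then (i) fails, and we must show that (ii) fails too.

Let $d\in\N$, and put $z_\eps:=(s_\eps,t_\eps^{-1})$ with $s_\eps,t_\eps$ as in
Lemma \ref{cube}. Then
$z_\eps^{-1}z_\eta=(s_\eps^{-1}s_\eta,t_\eps t_\eta^{-1})$ lies in the
anti-diagonal if and only if $s_\eta t_\eps=s_\eps t_\eta$. Hence the matrix
$S:=[\chi_\Gamma(z_\eps^{-1}z_\eta)]_{\eps,\eta}$ is the identity plus the
adjacency matrix of the $d$-dimensional cube. Its eigenvalues are
\[
 X(\omega):=1+\omega_1+\dots+\omega_d\qquad(\omega\in\{-1,1\}^d).
\]
Let $U$ be a real symmetric unitary matrix with $SU=|S|$. Testing the entrywise
product of $S$ and $U$ on the constant unit vector, we obtain
\[
 \|S\|_{\mathrm{Schur}}\ge2^{-d}\sum_{\eps,\eta}S_{\eps,\eta}U_{\eps,\eta}
 =2^{-d}\operatorname{Tr}|S|=\mathbb E|X|,
\]
where $\mathbb E$ is the average over $\omega$. Since $\mathbb EX^2=d+1$ and
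$\mathbb EX^4\le3(d+1)^2$, H\"older's inequality gives
$\mathbb E|X|\ge\sqrt{(d+1)/3}$. As $d$ is arbitrary, (C) rules out (ii).
\end{proof}

\begin{corollary}\label{cbcase}
Let $G$ be a locally compact group. Then $A_\cb(G)$ is amenable if and only if
$G$ is almost abelian.
\end{corollary}

\begin{proof}
If $G$ is almost abelian, then $A_\cb(G)=A(G)$ by (A), and this algebra is
amenable by \cite[Theorem 4.1]{LLW}. The converse follows from Lemma \ref{lower}
and Theorem \ref{anti}.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lower} does not apply to $A_M(G)$, because the tensor
product of two multipliers need not be a multiplier. Indeed, $\VN(\F_2)$ contains
matrix algebras of every size, so that $u\otimes1\in MA(\F_2\times\F_2)$ forces
$u\in M_\cb A(\F_2)$. On the other hand, $MA(\F_2)\ne M_\cb A(\F_2)$
(\cite{Boz}).
\end{remark}

\section{An estimate for Hankel matrices}

This section is about words and does not involve the group $G$. Fix $L\in\N$, and
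put
\[
 K:=L^8\qquad\text{and}\qquad r:=6L^4.
\]

\begin{definition}
Let $0\le k\le2K$. Choose $\ell\in\{1,\dots,L\}$ and $r$ pairwise disjoint
intervals of length $\ell$ in $\{1,\dots,k\}$. Consider the permutations that
permute these intervals, preserve the order within each of them, and fix all
other points. They form a subgroup of order $r!$ of the symmetric group $S_k$,
which we call a \emph{block subgroup}. In the finite-dimensional $C^*$-algebra
$\C[S_k]$, let $E_k$ be the supremum of the projections
$\frac1{r!}\sum_{\rho\in\Sigma}\rho$ over all block subgroups $\Sigma$. If there
is no block subgroup, let $E_k:=0$.
\end{definition}

Let $\tr$ be the tracial state of $\C[S_k]$ that picks out the coefficient of the
identity.

\begin{lemma}\label{small}
We have $\tr(E_k)\le\frac14$ for $0\le k\le2K$.
\end{lemma}

\begin{proof}
There are at most $L\binom kr$ block subgroups, and each of the associated
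projections has trace $1/r!$. Traces are subadditive on suprema of projections.
Since $r!\ge(r/3)^r$ and $r^2=36K$, it follows that
\[
 \tr(E_k)\le\frac{Lk^r}{(r!)^2}\le L\Bigl(\frac{9k}{r^2}\Bigr)^r
 \le L2^{-r}\le\frac14.\qedhere
\]
\end{proof}

Let $N\in\N$. We write $W$ for the set of all words in the letters $1,\dots,N$,
the empty word included, $|w|$ for the length of $w$, and $W_k$ for the set of
words of length $k$. The group $S_k$ acts on $\ell^2(W_k)=(\C^N)^{\otimes k}$ by
permuting positions. Thus $E_k$ acts as an orthogonal projection, and its range
contains every vector that is fixed by some block subgroup.

For a finitely supported $x\colon W\to\C$, let $x_k$ be its restriction to $W_k$,
let $\|x\|$ be its $\ell^2$-norm, and let
\[
 H_x:=[x(pq)]_{p,q\in W}
\]
be its \emph{Hankel matrix}. The blocks of this matrix are familiar from
Haagerup's inequality and its operator valued form (\cite{Haa}, \cite{Buc}). We
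write $\|H_x\|$ for the operator norm, and $\|H_x\|_2$ and $\|H_x\|_4$ for the
Schatten norms.

We call $x$ \emph{admissible} if it is supported on words of length at most $2K$
and $E_kx_k=0$ for all $k\le2K$. An admissible function cannot repeat one short
pattern in many places:

\begin{lemma}\label{pattern}
Let $x$ be admissible, let $1\le\ell\le L$, and let $h\in\ell^2(W_\ell)$. Then
\[
 \sum_{p,q\in W}\Bigl|\sum_{b\in W_\ell}x(pbq)\overline{h(b)}\Bigr|^2
 \le rL\,\|h\|^2\|x\|^2.
\]
\end{lemma}

\begin{proof}
Different lengths $k$ contribute to different pairs $(p,q)$, so we may suppose
that $x=x_k$ with $k\ge\ell$, and that $\|h\|=1$. For $0\le i\le k-\ell$, let
$P_i$ be the projection on $(\C^N)^{\otimes k}$ that acts as the projection onto
$\C h$ in the positions $i+1,\dots,i+\ell$ and as the identity elsewhere. The
left hand side is then $\sum_i\|P_ix\|^2$.

Let $i$ run through one residue class modulo $\ell$. The corresponding intervals
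are disjoint, so these projections commute. The range of a product of $r$
distinct ones consists of vectors fixed by a block subgroup. Such a product is
therefore dominated by $E_k$ and annihilates $x$. Consequently, $x$ lies in the
sum of those joint eigenspaces on which fewer than $r$ of the projections equal
one. The residue class thus contributes at most $r\|x\|^2$, and there are
$\ell\le L$ classes.
\end{proof}

\begin{proposition}\label{hankel}
Let $x$ be admissible. Then
\[
 \|H_x\|^2\le\frac{6K}L\|x\|^2\qquad\text{and}\qquad
 \|H_x\|_4^4\le\frac{18K^2}L\|x\|^4.
\]
\end{proposition}

\begin{proof}
Since $\|H_x\|_2^2=\sum_w(|w|+1)|x(w)|^2\le3K\|x\|^2$, the second inequality
follows from the first.

Suppose that $\|x\|=1$, and put $\sigma:=\|H_x\|>0$. There are unit vectors
$f,g\in\ell^2(W)$, supported on words of length at most $2K$, such that
\begin{equation}\label{singular}
 \sum_{q\in W}x(pq)\overline{g(q)}=\sigma f(p)\qquad(p\in W).
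\end{equation}
For $1\le\ell\le L$, define $h_\ell\in\ell^2(W_\ell)$ by
$h_\ell(b):=\sum_pf(pb)\overline{f(p)}$. By \eqref{singular}, the
Cauchy--Schwarz inequality, and Lemma \ref{pattern},
\[
 \sigma\|h_\ell\|^2
 =\sum_{p,q}\Bigl(\sum_{b\in W_\ell}x(pbq)\overline{h_\ell(b)}\Bigr)
 \overline{f(p)}\,\overline{g(q)}\le\sqrt{rL}\,\|h_\ell\|,
\]
so that $\|h_\ell\|\le\sqrt{rL}/\sigma$.

For $0\le j\le2K$, define $v_j\in\ell^2(W)$ by $v_j(pq):=f(p)g(q)$ for
$p\in W_j$ and $q\in W$, and by $v_j(w):=0$ if $|w|<j$. For all other $j\in\Z$,
let $v_j:=0$. Then $\sum_j\|v_j\|^2=1$, and \eqref{singular} gives
\[
 \sigma=\Bigl\langle x,\sum_jv_j\Bigr\rangle\le\Bigl\|\sum_jv_j\Bigr\|.
\]
Writing words in the form $pbq$ with $|b|=\ell$, we find that
\begin{equation}\label{correlation}
 \Bigl|\sum_j\langle v_{j+\ell},v_j\rangle\Bigr|
 =\Bigl|\sum_{b\in W_\ell}\sum_{q\in W}h_\ell(b)g(q)\overline{g(bq)}\Bigr|
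 \le\|h_\ell\|\le\frac{\sqrt{rL}}\sigma
 \qquad(1\le\ell\le L).
\end{equation}

We now use van der Corput's argument. We have
$L\sum_jv_j=\sum_i(v_{i+1}+\dots+v_{i+L})$, where at most $2K+L\le3K$ of the
terms on the right are non-zero. Together with \eqref{correlation}, this yields
\begin{align*}
 L^2\sigma^2&\le3K\sum_i\|v_{i+1}+\dots+v_{i+L}\|^2\\
 &=3K\Bigl(L+2\sum_{\ell=1}^{L-1}(L-\ell)\operatorname{Re}
   \sum_j\langle v_{j+\ell},v_j\rangle\Bigr)
 \le3K\Bigl(L+L^2\frac{\sqrt{rL}}\sigma\Bigr).
\end{align*}
Assume that $\sigma^2>6K/L=rL^3$. Then $\sqrt{rL}/\sigma<1/L$, and the last
estimate gives $\sigma^2<6K/L$, which is a contradiction.
\end{proof}

\section{The case of $A_M(G)$}

To transfer Proposition \ref{hankel} to a non-amenable group, we need a
substitute for free generators, which the group may not have. Call a group word
in the symbols $y_1^{\pm1},y_2^{\pm1},\dots$ \emph{simple} if each $y_i$ occurs
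at most once and each $y_i^{-1}$ occurs at most once.

\begin{lemma}\label{generic}
Let $G$ be a non-amenable discrete group. Then there are $a_1,a_2,\ldots\in G$
such that a simple word takes the value $e$ at $(a_1,a_2,\dots)$ only if it is
trivial in the free group.
\end{lemma}

\begin{proof}
It suffices to find such a sequence in the quotient $Q$ of Lemma \ref{avoid} and
to lift it. Since reduction preserves simplicity, only non-empty reduced words
need to be considered.

Suppose that $a_1,\dots,a_{n-1}$ have been chosen so that the claim holds for
words in $y_1^{\pm1},\dots,y_{n-1}^{\pm1}$. There are finitely many reduced
simple words whose largest index is $n$. A word that contains only one of $y_n$
and $y_n^{-1}$ excludes a single value of $a_n$. A word that contains both has
the form $w'y_n^{\pm1}vy_n^{\mp1}w''$, where $v$ is a non-empty reduced simple
word in the earlier symbols. The value of $v$ is not $e$, so such a word imposes
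a condition $a_nba_n^{-1}\ne c$ with $(b,c)\ne(e,e)$. By Lemma \ref{avoid}, some
$a_n$ meets all of these conditions.
\end{proof}

Until the end of the proof of Proposition \ref{test}, let $G$ be a non-amenable
discrete group, and fix such a sequence. We keep the notation of Section 3. A
word in $W$ is called \emph{injective} if its letters are distinct. For
$w=i_1\cdots i_k\in W$ and $\theta\in\T^N$, put
\[
 a_w:=a_{i_1}\cdots a_{i_k}\qquad\text{and}\qquad
 \theta_w:=\theta_{i_1}\cdots\theta_{i_k}.
\]
By Lemma \ref{generic}, distinct injective words $w$ give distinct elements
$a_w$. For a finitely supported $x\colon W\to\C$, let
\[
 T_\theta(x):=\sum_w\theta_wx(w)\lambda(a_w)\in\VN(G).
\]
With $\tau$ the canonical trace of $\VN(G)$, we write
$\|T\|_4:=\tau(TT^*TT^*)^{1/4}$.

The next lemma says that, on average, these operators have the fourth moments of
polynomials in a free circular system (compare \cite{KS}). The integral is taken
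with respect to normalized Haar measure.

\begin{lemma}\label{moment}
For each $B>0$, there is a constant $D$, depending only on $B$ and $K$, with the
following property. If $N\in\N$, if $x$ is supported on injective words of length
at most $2K$, and if $|x(w)|\le BN^{-|w|/2}$ for all $w$, then
\[
 \Bigl|\int_{\T^N}\|T_\theta(x)\|_4^4\,d\theta-\|H_x\|_4^4\Bigr|\le\frac DN.
\]
\end{lemma}

\begin{proof}
The integral is the sum of the terms
\begin{equation}\label{term}
 x(w_1)\overline{x(w_2)}x(w_3)\overline{x(w_4)}
\end{equation}
over all quadruples for which $w_2w_4$ is a rearrangement of $w_1w_3$ and
\begin{equation}\label{relation}
 a_{w_1}a_{w_2}^{-1}a_{w_3}a_{w_4}^{-1}=e.
\end{equation}
Likewise, $\|H_x\|_4^4$ is the sum of the terms \eqref{term} over all
$p,q,p',q'\in W$, where
\begin{equation}\label{box}
 (w_1,w_2,w_3,w_4)=(pq,\,p'q,\,p'q',\,pq').
\end{equation}
Here, too, $w_2w_4$ is a rearrangement of $w_1w_3$.

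Call a term of either sum degenerate if $w_1w_3$ is not injective. For $n\le4K$,
there are at most $n^2N^{n-1}$ non-injective words of length $n$. The number of
terms in which a given such word occurs as $w_1w_3$ is bounded by a function of
$K$, and each of these terms has modulus at most $B^4N^{-n}$. The degenerate
terms of both sums together therefore contribute at most $D/N$, for a suitable
$D$.

It remains to match the other terms. Every quadruple \eqref{box} satisfies
\eqref{relation}. If it is not degenerate, then $p$ and $p'$ have no letter in
common. Hence $q$ is the longest common suffix of $w_1$ and $w_2$, so that the
quadruple determines $p,q,p',q'$.

Conversely, take a non-degenerate term of the first sum. The group word
$w_1w_2^{-1}w_3w_4^{-1}$ is then simple, and Lemma \ref{generic} shows that
$w_1w_2^{-1}=w_4w_3^{-1}$ in the free group. Write $w_1=pq$, $w_2=p'q$,
$w_4=\tilde pq'$, and $w_3=\tilde p'q'$, with $q$ and $q'$ as long as possible.
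Then $p(p')^{-1}$ and $\tilde p(\tilde p')^{-1}$ are reduced words that represent
the same element. Thus $p=\tilde p$ and $p'=\tilde p'$, and the quadruple has the
form \eqref{box}.
\end{proof}

We can now construct functionals that detect the diagonal but are small on
$MA(G)\otimes^\gamma MA(G)$.

\begin{proposition}\label{test}
Let $G$ be a non-amenable discrete group, and let $\delta>0$. Then there is a
finitely supported function $c\colon G\times G\to\C$ such that
$\sum_{s\in G}c(s,s)\ge\frac12$ and
\[
 \Bigl|\sum_{s,t\in G}c(s,t)u(s)v(t)\Bigr|\le\delta\,\|u\|_M\|v\|_M
 \qquad(u,v\in MA(G)).
\]
\end{proposition}

\begin{proof}
Choose $L$ with $5L^{-1/4}\le\delta$. This fixes $K$, $r$, and the projections
$E_k$. Let $B$ be the largest of the $\ell^1$-norms of the elements
$1-E_k\in\C[S_k]$ for $k\le2K$, and let $D$ be as in Lemma \ref{moment}. None of
these depend on $N$. We may thus take $N$ so large that $2D/N\le K^4/L$ and that,
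for each $k\le2K$, at least $\frac23N^k$ words of length $k$ are injective.

For a bounded function $u$ on $G$, define $J_ku\in\ell^2(W_k)$ by
$(J_ku)(w):=N^{-k/2}u(a_w)$ if $w$ is injective, and by $(J_ku)(w):=0$ otherwise.
Put
\[
 Ru:=\sum_{k=K+1}^{2K}(1-E_k)J_ku\in\ell^2(W).
\]
We claim that
\begin{equation}\label{claim}
 \|Ru\|^2\le\delta K\|u\|_M^2\qquad(u\in MA(G)).
\end{equation}

Suppose that $\|u\|_M\le1$, and put $x:=Ru$ and $y(w):=\overline{u(a_w)}x(w)$.
Then $x$ is admissible, and $\|x\|^2\le K$ because $\|J_ku\|\le1$. Permuting
positions preserves injectivity of words, so both $x$ and $y$ satisfy the
hypotheses of Lemma \ref{moment}.

Complex conjugation is an isometry of $A(G)$, so $\|\bar u\|_M\le1$. The map
$\lambda(s)\mapsto\overline{u(s)}\lambda(s)$ is therefore contractive on $\VN(G)$
and on $L^2(\VN(G),\tau)=\ell^2(G)$. By complex interpolation
(\cite[Section 2]{PX}), it is contractive for $\|\cdot\|_4$. It sends
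$T_\theta(x)$ to $T_\theta(y)$, so Lemma \ref{moment} and Proposition
\ref{hankel} give
\begin{equation}\label{upper}
 \|H_y\|^4\le\|H_y\|_4^4\le\|H_x\|_4^4+\frac{2D}N\le\frac{19K^4}L.
\end{equation}

For a lower bound, let $\zeta(p):=N^{-|p|/2}$ if $|p|\le2K$, and let
$\zeta(p):=0$ otherwise. Then $\|\zeta\|^2=2K+1$. A word of length $k$ has $k+1$
factorizations $pq$, and $x_k$ is an orthogonal projection of $J_ku$. Hence
\[
 \langle H_y\zeta,\zeta\rangle
 =\sum_{k=K+1}^{2K}(k+1)\langle x_k,J_ku\rangle
 =\sum_{k=K+1}^{2K}(k+1)\|x_k\|^2\ge(K+1)\|x\|^2,
\]
and so $\|H_y\|\ge\frac12\|x\|^2$. With \eqref{upper}, we obtain
$\|x\|^2\le2(19/L)^{1/4}K\le\delta K$, which proves \eqref{claim}.

Let $\mathbf 1_w$ be the basis vector of $\ell^2(W)$ at $w$. For injective words
$w,w'$ of the same length $k\in\{K+1,\dots,2K\}$, put
\[
 c(a_w,a_{w'}):=\frac1{KN^k}\langle(1-E_k)\mathbf 1_w,\mathbf 1_{w'}\rangle,
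\]
and let $c$ vanish elsewhere. This is well defined because the elements $a_w$ are
distinct. We have
\[
 \sum_{s,t}c(s,t)u(s)v(t)=\frac1K\langle Ru,R\bar v\rangle,
\]
so the required estimate follows from \eqref{claim}. Finally, $S_k$ acts freely
on the injective words of length $k$. For any such word $w$, Lemma \ref{small}
thus gives
\[
 \langle(1-E_k)\mathbf 1_w,\mathbf 1_w\rangle=1-\tr(E_k)\ge\frac34.
\]
Summing over $w$ and $k$ yields $\sum_sc(s,s)\ge\frac23\cdot\frac34=\frac12$.
\end{proof}

This brings us to our main result.

\begin{theorem}\label{main}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ is almost abelian;
\item[\rm(ii)] $A_\cb(G)$ is amenable;
\item[\rm(iii)] $A_M(G)$ is amenable;
\item[\rm(iv)] $MA(G)$ has an amenable closed subalgebra that separates the
points of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii) is part of Corollary \ref{cbcase}.

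(ii) $\Longrightarrow$ (iii) holds because the inclusion of $A_\cb(G)$ into
$A_M(G)$ is a contractive homomorphism with dense range.

(iii) $\Longrightarrow$ (iv) holds because $A(G)$ separates points.

(iv) $\Longrightarrow$ (i): Let $\A$ be such a subalgebra. Adjoining the
constants preserves amenability, so we may suppose that $1\in\A$. Let
$(d_\alpha)_\alpha$ be an approximate diagonal for $\A$, bounded by $C$. By Lemma
\ref{discrete}, its image in $MA(G_d)\otimes^\gamma MA(G_d)$ is also bounded by
$C$. By Lemma \ref{pointwise}, it converges pointwise to the indicator function
of the diagonal.

Assume that $G_d$ is not amenable, and apply Proposition \ref{test} to $G_d$ with
$\delta:=\frac1{4C}$. Then
\[
 \frac12\le\sum_sc(s,s)=\lim_\alpha\Bigl|\sum_{s,t}c(s,t)d_\alpha(s,t)\Bigr|
 \le\delta C=\frac14,
\]
which is absurd.

Hence $G_d$ is amenable, and $MA(G_d)=B(G_d)$ with equal norms by (A). Inversion
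of the variable is an isometry of $B(G_d)$, so the functions
$(s,t)\mapsto d_\alpha(s,t^{-1})$ are bounded by $C$ in $B(G_d\times G_d)$. They
converge pointwise to $\chi_\Gamma$. By (B) and (D), $G$ is almost abelian.
\end{proof}

\begin{corollary}\label{constants}
For every locally compact group $G$, we have
\[
 \AM_{A_M(G)}=\AM_{A_\cb(G)}=\AM_{A(G)}.
\]
\end{corollary}

\begin{proof}
If $G$ is almost abelian, the three algebras coincide isometrically by (A).
Otherwise $A_M(G)$ is not amenable by Theorem \ref{main}. The other two algebras
map contractively onto dense subalgebras of $A_M(G)$, so all three constants are
infinite.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item By Corollary \ref{constants}, the known estimates for $\AM_{A(G)}$ hold for
both completions. Their amenability constants are at most the supremum of the
degrees of the irreducible unitary representations of $G$ (\cite{Run1}), and they
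are at least $\frac32$ unless $G$ is abelian (\cite{Cho}).
\item Theorems \ref{anti} and \ref{main} do not decide whether $\chi_\Gamma$ can
be a multiplier of $A(G\times G)$, necessarily not a completely bounded one, for
some non-amenable discrete group $G$. We do not know the answer for $G=\F_2$.
\end{enumerate}
\end{remarks}

\renewcommand{\baselinestretch}{1.0}
\end{document}
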